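# Bi-rotary maps of negative prime-power Euler characteristic: an exact classification modulo $O_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the group of a bi-rotary map of Euler characteristic $-p^n$. Chen, Ding and Li gave necessary conditions on $X/O_p(X)$. We give necessary and sufficient conditions on this quotient together with the type of the map. For odd $p$, one of their three non-solvable families is empty, a second contains only two simple groups, and the third is restricted by quadratic reciprocity. For $p=2$ we determine exactly which almost simple quotients occur. We also sharpen the corresponding theorem of Conder, Gill and Širáň on regular maps.

## 1. Introduction

A *pair* $(G;x,y)$ is a finite group $G=\langle x,y\rangle$ with $y^2=1$. We always write $w=[x,y]=y^xy$, so $y$ inverts $w$. The same letters denote images in quotient groups. We write $m_p$ and $m_{p'}$ for the $p$-part and $p'$-part of $m$, and $Z_m$ for the cyclic group of order $m$.

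Bi-rotary maps correspond to pairs $(X;x,y)$ with $y\ne1$; see [2, 5]. If $k=|x|$ and $\ell=|w|$, the map has *type* $(k,2\ell)$, and its Euler characteristic satisfies

$$-\chi=|X|\Big(\frac12-\frac1k-\frac1{2\ell}\Big)=\frac{|X|}{\operatorname{lcm}(k,2\ell)}\cdot\frac{k\ell-k-2\ell}{\gcd(k,2\ell)}. \tag{1}$$

We say that $(G,k,\ell)$ *occurs for the prime $p$* if some bi-rotary map of type $(k,2\ell)$ has $X/O_p(X)\cong G$ and $\chi=-p^n$ with $n\ge1$.

### Previous results

Breda d'Azevedo, Catalano and Širáň [2] classified the case $n=1$. For general $n$, the best result I know is due to Chen, Ding and Li [5, Theorems 1.1 and 1.2]. They list the possible shapes of a solvable $G$. For non-solvable $G$ they prove the following.

* If $p$ is odd, then $G=\mathrm{PSL}_2(q)\times Z_c$, where $q=p^t$, or $q=2p^t-1$ is prime, or $q=2p^t+1$ is prime.
* If $p=2$, then $G=(R\times \mathrm{PSL}_2(q)).Z_f$, where $R$ is solvable, $f\le2$, and $q$ is a power of $2$ or a Fermat or Mersenne prime.

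These are necessary conditions only. Their non-solvable examples have $p=q=7$, or $p=2$ and $q\in\{5,7,8,31\}$.

Conder, Gill and Širáň [6] treat regular maps for odd $p$, and Gill [7] treats orientably regular maps for $p=2$. Bi-rotary maps need not belong to either class. The types in Theorem A(c) below also appear in families B3–B5 of [6], without our restrictions on $p$ and $t$ in the last row.

### New results

Throughout, $\alpha,\beta,N,s,j$ denote non-negative integers.

**Theorem A.** *Let $p$ be odd. Then $(G,k,\ell)$ occurs if and only if one of the following holds.*

**(a)** *$G\cong\langle v,x\mid v^a=x^{2b}=1,\ v^x=v^u\rangle$, where $\gcd(a,2bp)=1$, $u^b\equiv-1\pmod a$ and $p\nmid 2b/\operatorname{ord}_a(u)$, and*
$$k=2bp^\alpha,\qquad \ell=ap^\beta,\qquad (k/2-1)(\ell-1)=p^N+1.$$

**(b)** *$G\cong Z_2^2\rtimes Z_{3c}$ with non-trivial action, where $\gcd(c,2p)=1$, and*
$$k=3cp^\alpha,\qquad \ell=2p^\beta,\qquad (k-2)(\ell-1)=p^N+2.$$

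**(c)** *$G\cong\mathrm{PSL}_2(q)\times Z_c$, where $(p,q,A,B)$ is in Table 1 and $\gcd(c,|\mathrm{PSL}_2(q)|)=1$, and*
$$k=Acp^s,\qquad \ell=Bp^s,\qquad Ac(Bp^s-1)=p^j+2B. \tag{2}$$

| $p$ | $q$ | $A$ | $B$ |
|---|---|---|---|
| $7$ | $7$ | $3$ | $4$ |
| $3$ | $9$ | $5$ | $4$ |
| $p\equiv3\pmod 8$ | a prime $2p^t+1$ with $t$ odd | $q$ | $(q+1)/2$ |

*Table 1.*

*The conditions in (c) have solutions for $(p,q)=(7,7),(3,9),(3,7),(11,23)$.*

Thus the family $q=p^t$ of [5] reduces to exactly $q=7$ and $q=9$. The family $q=2p^t-1$ is empty. The family $q=2p^t+1$ requires $q\equiv7\pmod{16}$.

For $p=2$ we need some notation. The *join* of pairs $(G_i;x_i,y_i)$ is the pair generated by $(x_i)_i$ and $(y_i)_i$ in $\prod G_i$. Let $\mathcal C_c$ be the pair on $Z_c$ with $x$ a generator and $y$ trivial. For $a$ odd and $u$ a unit modulo $a$, let $\mathcal A_{a,u}$ be the pair generated by the permutations
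$$x:z\mapsto uz+1,\qquad y:z\mapsto-z$$
of $\mathbb Z/a$. For a Fermat or Mersenne prime $q\ge5$, let $h$ be the odd one of $(q\pm1)/2$.

| $S$ | $q$ | $(A,B)$ |
|---|---|---|
| $\mathrm{PSL}_2(q)$ | $2^t\ge8$ | $(q-1,q+1),\ (q+1,q-1)$ |
| $\mathrm{PSL}_2(q)$ | Fermat | $(q,h),\ (h,q)$ |
| $\mathrm{PGL}_2(q)$ | Fermat | $(q,h),\ (2h,q)$ |
| $\mathrm{PSL}_2(q)$ | Mersenne | $(q,h)$ |
| $\mathrm{PGL}_2(q)$ | Mersenne | $(q,h),\ (h,q),\ (2h,q)$ |

*Table 2.*

**Theorem B.** *Let $p=2$.*

**(i)** *The triple $(G,k,\ell)$ occurs if and only if $G$ is the group of a join of $(S;x_0,y_0)$, $\mathcal A_{a,u}$ and $\mathcal C_c$ satisfying the conditions below. Here $A=|x_0|$, $B=|[x_0,y_0]|$, $d=\operatorname{ord}_a(u)$ and $g=\gcd(a,u-1)$.*

* *Either $S=1$, or $(S,A,B)$ is in Table 2.*
* *The integers $a,c$ are odd, $a,c,|S|$ are pairwise coprime, and $d_{2'}\mid c$.*
* *$k=2^\alpha\operatorname{lcm}(A,gd,c)$, $\ \ell=2^\beta aB$, and $(k-2)(\ell-1)=2^Ng+2$.*

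**(ii)** *Every entry of Table 2 arises for infinitely many groups $G$. Hence the quotients of non-solvable $X$ by their solvable radicals are exactly $\mathrm{PSL}_2(2^t)$ for $t\ge3$, and $\mathrm{PSL}_2(q)$ and $\mathrm{PGL}_2(q)$ for Fermat and Mersenne primes $q\ge5$.*

In particular, the extensions $\mathrm{PSL}_2(2^t).2$ allowed in [5] never occur for $t\ge3$.

**Corollary C.** *Suppose a bi-rotary map has non-solvable group $X$ and $\chi=-p^n$, with $p$ odd. Then either $p\in\{3,7\}$, or $p\equiv11\pmod{24}$ and $n>p$. If $n\le6$, then $p=7$, the type is $(3,8)$, and $X/O_7(X)\cong\mathrm{PSL}_2(7)$.*

Section 6 gives the application to regular maps.

As in [5], we do not classify $O_p(X)$ itself. We also do not decide whether (2) has an admissible solution for every $q$ in the last row of Table 1. Theorem A shows that the existence of maps in that row is equivalent to this arithmetic question.

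### Quoted tools

We use the Feit–Thompson theorem, standard facts on $\mathrm{PSL}_2(q)$ [9, II.8], and the standard presentations of non-Euclidean crystallographic (NEC) groups [4, Chapter 0]. We also use two classification results.

* **Gorenstein–Walter** [8]. Suppose $G$ has dihedral Sylow $2$-subgroups, including the case $Z_2^2$. Let $O(G)$ be its largest normal subgroup of odd order. Then $G/O(G)$ is a $2$-group, or $A_7$, or lies between $\mathrm{PSL}_2(q)$ and $\mathrm{P\Gamma L}_2(q)$ for some odd $q$.
* A non-abelian simple group whose Sylow subgroups of odd order are all cyclic is $\mathrm{PSL}_2(2^t)$, $\mathrm{PSL}_2(q)$ with $q$ prime, a Suzuki group, or $J_1$. This follows from [1]; see also [5, Lemma 5.1].

## 2. An exact lifting criterion

**Lemma 1.** *Let $(G;x,y)$ be a pair with $y\neq1$. Let $k=p^\alpha|x|$ and $\ell=p^\beta|w|$ satisfy $k\ell-k-2\ell>0$. Then there are arbitrarily large pairs of type $(k,2\ell)$ mapping onto $(G;x,y)$ with kernel a $p$-group.*

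*Proof.* The group
$$\Delta=\langle x,y\mid x^k=y^2=[x,y]^\ell=1\rangle$$
is a cocompact NEC group of signature $(0;+;[k];\{(\ell)\})$. In it $y$ is a reflection, and $x,w$ are rotations of orders $k,\ell$. Every element of finite order is conjugate to $y$ or to a power of $x$ or $w$.

Let $K$ be the kernel of $\Delta\to G$. It contains no reflections, and its torsion elements have $p$-power order. So $K$ has generators $e_1,\dots,e_\nu$ and surface generators, with defining relations
$$e_i^{m_i}=1,\qquad e_1\cdots e_\nu W=1.$$
Here each $m_i>1$ is a power of $p$, and $W$ is $\prod[a_i,b_i]$ or $\prod a_i^2$. If $W$ is empty, then $\nu\ge3$. Every torsion element of $K$ is conjugate to a power of some $e_i$.

For each $i$ we map $K$ to a finite $p$-group so that $e_i$ keeps its order. Generators not mentioned are sent to $1$.

* If $W=a_1^2\cdots$, choose an element of a cyclic $p$-group whose square has order $m_i$. Send $a_1$ to it, and $e_i$ to the inverse of its square.
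* If $W=[a_1,b_1]\cdots$, send $a_1,b_1$ to the standard generators of the Heisenberg group over $\mathbb Z/m_i$. Send $e_i$ to the inverse of their commutator.
* If $W$ is empty, use $Z_{m_i}\wr Z_p$. Let $v=(1,-1,0,\dots,0)$ in the base group, and let $\sigma$ be the cyclic shift. The coordinates of $v$ sum to zero, so $(v\sigma)^p=1$. Send $e_i,e_{i+1},e_{i+2}$ to $v,\sigma,(v\sigma)^{-1}$, reading indices modulo $\nu$.

Let $L$ be the intersection of $K$ with all $\Delta$-conjugates of these kernels. There are finitely many of them, each normal of $p$-power index in $K$. So $L$ is normal in $\Delta$ and torsion-free, and $K/L$ is a finite $p$-group. Thus $\Delta/L$ is a pair as required.

Finally, $L$ is a hyperbolic surface group, so $L'L^p$ is a proper characteristic subgroup of $p$-power index. Replacing $L$ by $L'L^p$ repeatedly gives arbitrarily large pairs. ∎

Consider the following condition on a pair. Sylow conditions of this kind are standard in the subject; see [3, 5, 7].

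> **(H)** For every prime $r\ne p$, one of $\langle x\rangle$ and $\langle y,w\rangle$ contains a Sylow $r$-subgroup of $G$.

Condition (H) passes to quotients. For odd $r\ne p$, it places a Sylow $r$-subgroup in $\langle x\rangle$ or $\langle w\rangle$, so that subgroup is cyclic.

**Proposition 2.** *Let $(G;x,y)$ be a pair with $O_p(G)=1$, and with $y\ne1$ if $p$ is odd. It is the quotient by $O_p(X)$ of a pair $(X;x,y)$ of type $(k,2\ell)$ with $\chi=-p^n$, for some $n\ge 1$, if and only if:*

1. *condition (H) holds;*
2. *$k=p^\alpha|x|$ and $\ell=p^\beta|w|$ for some $\alpha,\beta$, with orders taken in $G$;*
3. *for some $N$,*
$$k\ell-k-2\ell=p^N\gcd(k,2\ell)_{p'}. \tag{3}$$

*In that case there are such maps for infinitely many $n$.*

*Proof.* Both factors on the right of (1) are integers. So $-\chi$ is a power of $p$ exactly when both factors are. For the first factor this is (H) for $X$, which is equivalent to (H) for $X/O_p(X)$. For the second it is (3). This proves necessity.

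Sufficiency follows from Lemma 1. If $p=2$ and $y=1$, first replace $G$ by $G\times Z_2$, with $y$ generating the new factor. This changes neither $|x|$ nor $|w|$. ∎

## 3. Preliminary facts

**Lemma 3.** *If $(G;x,y)$ is a solvable pair with cyclic Fitting subgroup $F$, then $G'=\langle w\rangle\le F$.*

*Proof.* Since $\operatorname{Aut}(F)$ is abelian, $G'\le C_G(F)=F$. So $\langle w\rangle$ is normal in $G$, and the quotient by it is abelian. ∎

**Lemma 4** (compare [5, Lemma 5.2]). *Suppose (H) holds and $O_p(G)=1$. Let $R$ be the solvable radical and $D$ the last term of the derived series. If the Fitting subgroup $C$ of $R$ has odd order, then $R\cap D=1$.*

*Proof.* The order of $C$ is prime to $2p$, so $C$ is cyclic by (H). Hence $D$ centralises $C$. Therefore $R\cap D\le C_R(C)=C$, and $R\cap D\le Z(D)$.

If a prime $r$ divides $|R\cap D|$, then a Sylow $r$-subgroup $P$ of $D$ is cyclic. Transfer gives $P\cap D'\cap Z(D)=1$. Since $D=D'$, this is a contradiction. ∎

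We will also use a trace identity. If $M\in \mathrm{GL}_2(q)$ has lower-left entry $\gamma$, direct multiplication gives
$$\operatorname{tr}[U_\mu,M]=\operatorname{tr}[M,U_\mu]=2+\frac{\mu^2\gamma^2}{\det M},\qquad U_\mu=\begin{pmatrix}1&\mu\\0&1\end{pmatrix}. \tag{4}$$

For odd $q$, define $\varepsilon=\pm1$ by $q\equiv\varepsilon\pmod4$. For prime $q\ge5$, we use two elementary facts about the action of $\mathrm{PGL}_2(q)$ on the projective line.

* **(F1)** Two elements of order $q$ with different fixed points generate $\mathrm{PSL}_2(q)$.
* **(F2)** An involution inverting an element of order $q$ fixes a point, so it is conjugate to $\operatorname{diag}(1,-1)$. It therefore lies in $\mathrm{PSL}_2(q)$ exactly when $\varepsilon=1$.

## 4. Odd primes

### 4.1 A reciprocity obstruction

**Lemma 5.** *Let $p$ be an odd prime and $t\ge1$. Suppose $q=2p^t+1$ is prime, and put $B=p^t+1$. If*
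$$cq(Bp^s-1)=p^j+2B$$
*for a positive integer $c$, then $s\ge1$, both $j$ and $t$ are odd, and $p\equiv3\pmod8$.*

*Proof.* Since $2B=q+1$, we have $p^j\equiv-1\pmod q$. As $q\equiv3\pmod4$, it follows that $j$ is odd and $\left(\frac pq\right)=-1$. But $\left(\frac qp\right)=1$, so quadratic reciprocity gives $p\equiv3\pmod4$.

If $s=0$, then $p$ divides the left side of the equation but not the right. So $s\ge1$.

Put $M=Bp^s-1$. Then $M\equiv-1\pmod{pB}$ and $2B\equiv-p^j\pmod M$. In terms of Jacobi symbols,
$$\Big(\frac{2B}M\Big)=\Big(\frac{-p}M\Big)=\Big(\frac Mp\Big)=\Big(\frac{-1}p\Big)=-1. \tag{5}$$

Write $B=2^eB_0$ with $B_0$ odd, so $e\ge1$.

If $e=1$, then $t$ is even. So $B\equiv2\pmod8$ and $B_0\equiv1\pmod4$. Hence
$$\Big(\frac{2B}M\Big)=\Big(\frac{B_0}M\Big)=\Big(\frac{-1}{B_0}\Big)=1.$$

If $e\ge3$, then $M\equiv7\pmod8$. Hence $\left(\frac2M\right)=1$ and
$$\Big(\frac{B_0}M\Big)=(-1)^{(B_0-1)/2}\Big(\frac{-1}{B_0}\Big)=1.$$

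Both cases contradict (5). Thus $e=2$, which means $p^t\equiv3\pmod8$. ∎

### 4.2 Necessity in Theorem A

Let $(G;x,y)$ be the quotient by $O_p(X)$ of a map with $\chi=-p^n$, where $p$ is odd. Since $\chi$ is odd, the surface is non-orientable. So $X=\langle x,w\rangle$ by [2] (see [5, Lemma 2.1]). In particular,
$$G=G'\langle x\rangle. \tag{6}$$

**Step 1: cyclic Sylow $2$-subgroups.** In this case $G$ has a normal $2$-complement. So $G$ is solvable and $G'$ has odd order. The Fitting subgroup is a cyclic $p'$-group. By Lemma 3, $G'=\langle w\rangle$ has order $a$ prime to $2p$.

By (6), $y\in G'x^i$ for some $i$, and then $x^i$ inverts $G'$. Hence $G'\cap\langle x\rangle=1$. Since $y\notin G'$, the element $x^i$ is the involution of $\langle x\rangle$.

Write $|x|=2b$ and $w^x=w^u$. Then $u^b\equiv-1\pmod a$. A prime dividing both $a$ and $b$ would give a non-cyclic Sylow subgroup, contrary to (H).

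Any normal $p$-subgroup lies in $C_G(w)=\langle w\rangle\times\langle x^{\operatorname{ord}_a(u)}\rangle$. So $O_p(G)=1$ is equivalent to $p\nmid 2b/\operatorname{ord}_a(u)$. Finally, $\gcd(k,2\ell)_{p'}=2$, so (3) is the equation in (a).

**Step 2: reduction in the non-cyclic case.** From now on the Sylow $2$-subgroups are non-cyclic. One of them lies in the dihedral group $E=\langle y,y^x\rangle$, so they are dihedral.

Suppose $G$ has a subgroup $G_0$ of index $2$. Then $E\not\le G_0$, so $y\notin G_0$ and $E\cap G_0=\langle w\rangle$. Thus $G_0$ has cyclic Sylow $2$-subgroups, and $G$ has a normal $2$-complement. A Sylow $2$-subgroup of $G$ is then a quotient of $G$. By (6) it has cyclic abelianisation, so it is cyclic. This is a contradiction.

Hence $|G:G'|$ is odd and $y\in G'$. Recall that $\mathrm{P\Gamma L}_2(q)/\mathrm{PSL}_2(q)$ is abelian. By Gorenstein–Walter, $G/O(G)$ is $A_7$, or is a subgroup of $\mathrm{P\Gamma L}_2(q)$ containing $\mathrm{PSL}_2(q)$ with odd index.

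**Step 3: $q=3$.** Here $G/O(G)\cong A_4$ and $G$ is solvable. Its Fitting subgroup is $F=O_2(G)\times C$, with $C$ cyclic and $O_2(G)$ trivial or $Z_2^2$. As $O(G)$ centralises $O_2(G)$, the group $G$ induces an abelian group of automorphisms on each factor. So $G'\le C_G(F)\le F$.

Since $y\in G'$, we get $y\in O_2(G)\cong Z_2^2$. Thus $G=O_2(G)\langle x\rangle$, and $x$ acts on $O_2(G)$ with order $3$. It follows that $G=Z_2^2\rtimes\langle x\rangle$, with $|x|=3c$ odd and $|w|=2$.

The centraliser of $Z_2^2$ is $Z_2^2\times\langle x^3\rangle$. So $O_p(G)=1$ is equivalent to $p\nmid c$. Now $\gcd(k,2\ell)_{p'}=1$, and (3) gives (b).

**Step 4: two possibilities in the non-solvable case.** Here $O(G)$ is the solvable radical. By Lemma 4, $G$ has a simple normal subgroup $T$ of odd index $c$. It is $A_7$, or $\mathrm{PSL}_2(q)$ with $q\ge5$ odd. So $y,w\in T$ and $G=T\langle x\rangle$.

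Put $A=|\langle x\rangle\cap T|$ and $B=|w|$, so that $|x|=Ac$. By (H), $|T|_r$ divides $A$ or $2B$ for each prime $r\ne p$. Also $|T|_2$ divides $2B$, so $B$ is even.

If $T=A_7$, its non-cyclic Sylow $3$-subgroup forces $p=3$. Then $B=4$ and $35\mid A$, which is impossible.

So $T=\mathrm{PSL}_2(q)$. Its order is the product of the pairwise coprime numbers
$$q,\qquad (q+\varepsilon)/2,\qquad q-\varepsilon.$$
Every element order divides the characteristic of $\mathbb F_q$ or one of $(q\pm\varepsilon)/2$. Since $B$ is even, $B$ divides $(q-\varepsilon)/2$.

The number $A$ is coprime to at least one of the first two displayed numbers, and that one must be a power of $p$. The other then equals $A$, and the third divides $2B$. Therefore $B=(q-\varepsilon)/2$, and one of the following holds:

* **(I)** $q=p^t$ and $A=(q+\varepsilon)/2$;
* **(II)** $q=2p^t-\varepsilon$ is prime and $A=q$.

A prime $r$ dividing $2B$ divides $|T|$ but not $pA$. By (H), a Sylow $r$-subgroup of $G$ lies in $\langle y,w\rangle\le T$, so $r\nmid c$. Hence $\gcd(k,2\ell)_{p'}=1$, and (3) becomes
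$$k(\ell-1)=p^N+2\ell,\qquad k=Acp^\alpha,\quad \ell=Bp^\beta. \tag{7}$$

**Step 5: bounding $q$ in (I).** Modulo $A$ we have $B\equiv-\varepsilon$ and $p^t\equiv-\varepsilon$. So (7) gives $p^N\equiv2\varepsilon p^\beta\pmod A$. Hence
$$2\equiv\pm p^i\pmod A\quad\text{for some }0\le i<t.$$
Since $p^i\ne2$, it follows that $(p^t-1)/2\le A\le p^{t-1}+2$. Thus $p^{t-1}(p-2)\le5$, and $q\in\{5,7,9\}$.

In both (I) and (II), $\operatorname{Out}(T)$ is now a $2$-group. As $c$ is odd, $G=T\times Z_c$. Condition (H) and $O_p(G)=1$ give $\gcd(c,|T|)=1$. Projecting to $T$ gives a pair $(T;x_0,y_0)$ with $|x_0|=A$ and $|[x_0,y_0]|=B$.

**Step 6: two exclusions.** Suppose $q=5$, so $B=2$. Then $y_0$ and $y_0^{x_0}$ commute. Commuting involutions of $A_5$ have the same centraliser, a four-group. This four-group is normalised by both $x_0$ and $y_0$, contradicting simplicity.

Suppose next that (II) holds with $\varepsilon=1$. After conjugating in $\mathrm{PGL}_2(q)$, represent $x_0$ by $U_1$ and $y_0$ by some $M\in\mathrm{SL}_2(q)$. The commutator has even projective order $(q-1)/2$, so $[U_1,M]$ has order $q-1$. It therefore has an eigenvalue $\lambda$ generating $\mathbb F_q^\times$. By (4),
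$$(\lambda-1)^2/\lambda=\lambda+\lambda^{-1}-2=\gamma^2.$$
This makes $\lambda$ a square, a contradiction.

What remains is the first two rows of Table 1, and the case $A=q=2p^t+1$, $B=(q+1)/2$.

**Step 7: the type.** Since $k\ge3$ and $B\ge4$, equation (7) gives $p^N\ge\ell-3\ge p^\beta$. Put $j=N-\beta\ge0$. Then
$$Acp^\alpha(Bp^\beta-1)=p^\beta(p^j+2B). \tag{8}$$

We claim that $p\nmid p^j+2B$. This is clear if $j>0$. If $j=0$, then $A\mid1+2B$. That happens only in the first row, where $p=7$ and $1+2B=9$.

Now compare powers of $p$ in (8). If $\beta=0$, then $\alpha=0$. If $\beta>0$, then $p\nmid Bp^\beta-1$, so again $\alpha=\beta$. This gives (2), and Lemma 5 gives the restrictions in the last row of Table 1. ∎

### 4.3 Sufficiency in Theorem A

In each case $O_p(G)=1$, and the stated equation gives (3). By Proposition 2, it remains to find a pair with the correct orders that satisfies (H).

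In (a), take $y=vx^b$. This is an involution, $\langle x,y\rangle=G$, and $w$ generates $G'=\langle v\rangle$. In (b), take $x$ generating $Z_{3c}$ and $y$ any involution. Condition (H) is immediate in both cases.

In (c), let $T=\mathrm{PSL}_2(q)$, and note that $|T|_{p'}=2AB$. It suffices to find a pair on $T$ with $|x|=A$ and $|w|=B$, and join it with $\mathcal C_c$.

* **Row 1.** Take $y=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ and $x=U_1y$, which has projective order $3$. The commutator is conjugate to $[U_1,y]$. It has trace $3$, and $3^2=2$ in $\mathbb F_7$, so its projective order is $4$. Generation follows from (F1).
* **Row 2.** In $A_6\cong\mathrm{PSL}_2(9)$ take $x=(1\,2\,3\,4\,5)$ and $y=(1\,6)(2\,4)$. Then $w=(1\,6\,4\,2)(3\,5)$. So $40$ divides $|\langle x,y\rangle|$, which forces $\langle x,y\rangle=A_6$.
* **Row 3.** Choose $\zeta\in\mathbb F_{q^2}$ of order $2(q+1)$. Then $\zeta^q=-\zeta^{-1}$, so $\gamma=\zeta-\zeta^{-1}$ lies in $\mathbb F_q^\times$. Take $x=U_1$ and $y=\begin{pmatrix}0&-\gamma^{-1}\\ \gamma&0\end{pmatrix}$. By (4) the commutator has trace $\zeta^2+\zeta^{-2}$, so its projective order is $(q+1)/2$. Generation follows from (F1).

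Here are solutions of (2).

| $(p,q)$ | $s$ | $j$ | $c$ |
|---|---|---|---|
| $(7,7)$ | $0$ | $0$ | $1$ |
| $(3,9)$ | $1$ | $11$ | $3221$ |
| $(3,7)$ | $1$ | $21$ | $135848743$ |
| $(11,23)$ | $1$ | $165$ | $(11^{165}+24)/(23\cdot131)$ |

The first three are checked directly. For the last, $11^7\equiv4$ and $11^{65}\equiv1\pmod{131}$, so $11^{165}\equiv4^5\equiv-24\pmod{131}$. Also $11^{11}\equiv-1+8\cdot23\pmod{23^2}$, so $11^{165}+24\equiv6\cdot23\pmod{23^2}$. Thus $c$ is an integer prime to $2\cdot3\cdot11\cdot23$. This completes the proof of Theorem A. ∎

### 4.4 Proof of Corollary C

We are in case (c). Put $P=O_p(X)$ and $T=\mathrm{PSL}_2(q)$. Equations (1) and (2) give
$$p^n=|P|\,|T|_p\,p^{j-s}.$$
The element $w^B\in P$ has order $p^s$. So a chief series of $X$ through $P$ has at least $s$ factors in $P$. In particular, $n\ge j+1$.

Consider the last row of Table 1. If $p>3$, primality of $q$ forces $p\equiv2\pmod3$, so $p\equiv11\pmod{24}$.

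We bound $n$ in this row by a module argument like the one in [6]. By Lemma 5, $s,j\ge1$. As $y$ inverts $w^B\ne1$, coprime action gives a chief factor $W$ in $P$ on which $y$ acts non-trivially. This factor is a $G$-module, and the image of $y$ lies in $T$. So $T$ acts faithfully on $W$. An element of order $q$ in $T$ is conjugate to $(q-1)/2$ of its powers, so it has at least that many distinct eigenvalues on $W$. Hence $\dim W\ge p^t$. Since $|P|\ge|W|p^{s-1}$,
$$n\ge p^t-1+t+j>p^t.$$

Now let $n\le6$, so $j\le5$. By the last bound, $(p,q)$ is $(3,7)$, $(3,9)$ or $(7,7)$.

If $p=3$, then $A\mid3^j+8$ forces $j=3$. So $c(4\cdot3^s-1)$ is $5$ or $7$, which is impossible.

If $p=7$, then $3\mid4\cdot7^s-1$. So $9\mid7^j+8$, and $j\in\{0,3\}$. For $j=3$ we get $c(4\cdot7^s-1)=117$, hence $c=39$, which is not prime to $|T|$. Thus $j=s=0$ and $c=1$. ∎

## 5. The prime 2

### 5.1 The almost simple quotient

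**Lemma 6.** *Let $p=2$. A non-trivial pair $(S;x,y)$ with trivial solvable radical satisfies (H) if and only if $(S,|x|,|w|)$ is in Table 2. Every entry of the table is attained by a pair.*

*Proof.* Every entry has $|S|_{2'}=A_{2'}B$ and $\gcd(A,B)=1$, so it satisfies (H).

Conversely, assume (H). The odd Sylow subgroups are cyclic, so distinct simple factors of the socle have orders with coprime odd parts. Each such factor $T$ is therefore normal. For odd $r$, the number $|T|_r$ divides $|\langle x\rangle\cap T|$ or $|\langle w\rangle\cap T|$. So among any three odd prime divisors of $|T|$, two divide the order of a single element of $T$.

This excludes $J_1$, using the primes $7,11,19$. It excludes $\mathrm{Sz}(q)$, using prime divisors of $q-1$ and $q\pm\sqrt{2q}+1$. Hence $T=\mathrm{PSL}_2(q)$, with $q\ge5$ prime or $q=2^t\ge8$. These groups all have order divisible by $3$, so $T$ is the whole socle.

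Suppose $q=2^t\ge8$. Then $\langle x\rangle\cap T$ and $\langle w\rangle\cap T$ have orders $q-1$ and $q+1$, in some order. The first is centralised by $x$, and the second is inverted by $y$.

Every automorphism of $T$ is an inner automorphism times a field automorphism $\phi$. If it centralises or inverts an element, then $\phi$ fixes the trace of that element. If $\phi\ne1$, that trace lies in a proper subfield, so the element has order at most $\sqrt q+1<q-1$. Hence $x,y\in T$, and we obtain the first row.

Suppose $q$ is prime, and put $h=(q+\varepsilon)/2$. Apply the three-prime condition to $q$, $h$ and $q-\varepsilon$. It shows that $q-\varepsilon$ is a power of $2$. So $q$ is Fermat if $\varepsilon=1$, and Mersenne if $\varepsilon=-1$.

Now $S\le\mathrm{PGL}_2(q)$, $w\in T$ and $|S|_{2'}=qh$. Thus $(|x|,|w|)$ is $(q,h)$, $(h,q)$ or $(2h,q)$. In the last case $x\notin T$. In the middle case $x\in T$, and (F2) shows that $S=T$ exactly when $\varepsilon=1$. This gives the remaining rows.

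It remains to construct the pairs.

*Even $q$.* Take $x=\begin{pmatrix}0&1\\1&\theta\end{pmatrix}$ and $y=U_\mu$. By (4), $x$ and $w$ have traces $\theta$ and $\mu^2$. These can be any non-zero field elements, so we can prescribe the orders $q-1$ and $q+1$ either way round. Then $\langle x,y\rangle$ has index at most $q/2$ in $T$. Proper subgroups of $T$ have index at least $q+1$, so $\langle x,y\rangle=T$.

*The case $(q,h)$.* Let $\lambda\in\mathbb F_{q^2}$ have order $h$, and put $\theta=\lambda+\lambda^{-1}\in\mathbb F_q$. Take
$$x=U_1,\qquad y=\begin{pmatrix}0&-1\\ \delta&0\end{pmatrix},\qquad \delta=\pm\theta-2.$$
By (4), $w$ has trace $\pm\theta$, so it has projective order $h$. By (F1), $\langle x,y\rangle\ge T$.

The product of the two values of $\delta$ is $-(\theta^2-4)$. Now $\theta^2-4$ is a square exactly when $\varepsilon=-1$, and $-1$ is a square exactly when $\varepsilon=1$. So the product is a non-square. Since $\det y=\delta$, one sign gives $\mathrm{PSL}_2(q)$ and the other gives $\mathrm{PGL}_2(q)$.

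*The cases $(h,q)$ and $(2h,q)$.* Choose $x\in\mathrm{PGL}_2(q)$ of the required order, and a point $z$ with $z,z^x,z^{x^2}$ distinct. Let $y$ be the involution fixing $z$ and $z^x$. Then $y$ and $y^x$ are distinct involutions fixing $z^x$, so $w$ has order $q$. By (F1), $\langle w,w^x\rangle=T$. The first part of the proof now identifies $\langle x,y\rangle$ as the group in the table. ∎

### 5.2 Proof of Theorem B(i)

We show that the pairs with $O_2(G)=1$ satisfying (H) are exactly the joins satisfying the first two conditions of the theorem.

**Decomposition.** Let $(G;x,y)$ be such a pair, and define $R,D$ as in Lemma 4. That lemma gives $R\cap D=1$. Put
$$S=G/R,\qquad H=(G/D)/O_2(G/D).$$
The kernel of $G\to S\times H$ embeds in $O_2(G/D)$. It is therefore a normal $2$-subgroup of $G$, and so is trivial. Thus $G$ is the join of $S$ and $H$. Lemma 6 describes $S$.

The group $H$ is solvable, and its Fitting subgroup is cyclic of odd order. By Lemma 3, $H'=\langle w\rangle$ has odd order, say $a$. The element $y$ inverts $H'$. The Frattini argument applied to $H'\langle y\rangle$ gives $H=H'\rtimes K$, where $K=C_H(y)$.

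Put $c=|K|_{2'}$. The largest quotient of $H/H'$ of odd order is generated by $x$, so it is $\mathcal C_c$.

Identify the cosets of $K$ with $H'\cong\mathbb Z/a$. Then $y$ acts as $z\mapsto-z$, and $x$ acts as $z\mapsto uz+v$ for some unit $u$ and some $v$. If a prime divided both $v$ and $a$, its multiples would form a proper invariant subset, contradicting transitivity. So $v$ is a unit, and we may rescale to get $v=1$.

Hence $H$ maps onto $\mathcal A_{a,u}$. The group $\langle u,-1\rangle$ is an abelian quotient of $H$, so $d_{2'}\mid c$. The common kernel of the maps to $\mathcal A_{a,u}$ and $\mathcal C_c$ is a $2$-subgroup of $K$ that is normal in $H$, so it is trivial. Thus $H$ is the join of these two pairs.

Finally, $|G:RD|\le2$ by Lemma 6. So $|R|_{2'}=ac$ and $|D|_{2'}=|S|_{2'}$. The odd Sylow subgroups of $R\times D$ and of $H'\rtimes K$ are cyclic. Therefore $a,c,|S|$ are pairwise coprime.

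**The converse, and the orders.** Take a join $G$ satisfying the first two conditions. None of its three factors has a non-trivial normal $2$-subgroup. For $\mathcal A_{a,u}$ this holds because it is transitive of odd degree. Hence $O_2(G)=1$.

In $\mathcal A_{a,u}$, the commutator is a translation by a unit, so it has order $a$. To find the order of $x$, let $r^e$ be a prime power exactly dividing $a$.

* If $u\equiv1\pmod r$, then $u\equiv1\pmod{r^e}$, because $r\nmid d$. So $x$ has order $r^e$ on $\mathbb Z/r^e$.
* Otherwise $x$ has a fixed point on $\mathbb Z/r^e$, and is conjugate there to multiplication by $u$.

Thus $x$ has order $gd$ in $\mathcal A_{a,u}$. In the join $G$ we therefore have
$$|x|=\operatorname{lcm}(A,gd,c),\qquad |w|=aB.$$

In the join of $\mathcal A_{a,u}$ and $\mathcal C_c$, the derived subgroup is the translation group. The quotient by it is abelian, generated by an element of order $\operatorname{lcm}(d,c)$ and an element of order at most $2$. So $|G|_{2'}$ divides $|S|_{2'}ac$. This number is the odd part of $\operatorname{lcm}(|x|,|w|)$, so (H) holds.

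The odd part of $\gcd(|x|,|w|)$ is $g$. Conditions 2 and 3 of Proposition 2 are therefore exactly the third condition of Theorem B(i). ∎

### 5.3 Every entry occurs

**Lemma 7.** *Let $U,V$ be coprime odd positive integers. There are infinitely many pairs of odd positive integers $a,c$ such that $a,c,UV$ are pairwise coprime and, for some $N$,*
$$(4Uc-1)(4Va-1)=2^N+1.$$

*Proof.* By symmetry, assume $3\nmid V$. Put $f=\varphi(V^2)$, where $\varphi$ is Euler's function. By Dirichlet's theorem, there are infinitely many primes $r$ such that
$$r\equiv3\pmod8,\qquad r\equiv U-1\pmod{U^2},\qquad (V-1)r\equiv3\pmod{V^2},$$
and $r\equiv-1$ modulo every odd prime that divides $f$ but not $UV$.

Modulo each odd prime divisor of $f$, the prime $r$ is $-1$ or $-3$, and so is not $1$. Hence the odd number $e=(r-1)/2$ is prime to $2f$. Choose $N\ge3$ with
$$e\mid N,\qquad N\equiv1\pmod{2f}.$$
As $r\equiv3\pmod8$, Euler's criterion gives $2^e\equiv-1\pmod r$. Since $N/e$ is odd, $2^N+1=rr'$ for some positive integer $r'$.

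Reducing modulo $8$ gives $r'\equiv3\pmod8$. Modulo $V^2$ we have $rr'\equiv3\equiv r(V-1)$, so $r'\equiv V-1\pmod{V^2}$. Therefore
$$r+1=4Uc,\qquad r'+1=4Va,\qquad \gcd(c,2U)=\gcd(a,2V)=1.$$
A common divisor of $r+1$ and $r'+1$ divides $rr'-1=2^N$. So $\gcd(Uc,Va)=1$, which gives the remaining coprimality. ∎

*Proof of Theorem B(ii).* Take an entry of Table 2, and a pair attaining it from Lemma 6. Apply Lemma 7 with $U=A_{2'}$ and $V=B$. Choose
$$u=-1,\qquad k=8Uc,\qquad \ell=4Ba.$$
Then $g=1$, $d\le2$, and $\operatorname{lcm}(A,gd,c)$ is $Uc$ or $2Uc$. Moreover $(k-2)(\ell-1)=2^{N+1}+2$. So all the conditions of part (i) hold.

The resulting group $G$ maps onto $S$ with solvable kernel. Its order has odd part $|S|_{2'}ac$, which is unbounded. ∎

## 6. An application to regular maps

Let $Y$ be the non-solvable automorphism group of a regular map with $\chi=-p^n$, where $p$ is odd. By [6, Theorem 1], either the map lies in one of the families A1–A4 or B1–B4, all of which have $p\in\{3,5,7,13\}$, or the following holds.

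There is a prime $q=2p^t-\varepsilon\ge5$ such that
$$Y\cong P.(\mathrm{PSL}_2(q)\times Z_c).2,\qquad Y/O(Y)\cong\mathrm{PGL}_2(q).$$
Here $P$ is a normal $p$-subgroup, and $c$ is prime to $|\mathrm{PSL}_2(q)|$. With $B=(q-\varepsilon)/2$, the map has type $\{cqp^s,2Bp^s\}$. The formula for $\chi$ in [6, Table 2] shows that
$$J=cq(Bp^s-1)-2B$$
is a power of $p$. The case $\varepsilon=-1$ is family B5. The case $\varepsilon=1$ consists of families B6 and B7.

**Theorem D.** *In family B5, $p\equiv3\pmod8$ and $t$ is odd. In families B6 and B7, $p=3$, $q=5$, $c=1$, and the type is $\{5,4\}$ or $\{45,36\}$. Consequently, for odd $p$, a regular map with $\chi=-p^n$ has solvable automorphism group unless $p\in\{3,5,7,13\}$ or $p\equiv11\pmod{24}$.*

*Proof.* For B5, apply Lemma 5. If $p>3$, primality of $q$ then gives $p\equiv11\pmod{24}$.

Let $\varepsilon=1$. The group $Y$ is generated by three involutions, two of which have product of order $cqp^s$. In $\mathrm{PGL}_2(q)$ these two invert an element of order $q$. By (F2), their images lie in $\mathrm{PSL}_2(q)$.

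Now consider $Y/(P.\mathrm{PSL}_2(q))$, which has order $2c$. The images of the same two involutions lie in its subgroup of odd order $c$, so they are trivial. This quotient is therefore generated by one involution, and $c=1$.

Writing $Q=p^t$, we now have
$$J=(2Q-1)(Q-1)p^s-4Q+3.$$
If $s=0$, then $J=2Q^2-7Q+4$ is prime to $p$. So $J=1$ and $Q=3$.

If $s\ge1$, then $J\ge6Q^2-13Q+6\ge21$ and $J\equiv3\pmod p$. So $p=3$ and $27\mid J$. If $t\ge2$, then $J\equiv3^s+3\not\equiv0\pmod9$, which is impossible. Hence $t=1$ and $J=10\cdot3^s-9$. This is divisible by $27$ only for $s=2$. ∎

## References

1. M. Aschbacher, *Thin finite simple groups*, J. Algebra 54 (1978), 50–152.
2. A. Breda d'Azevedo, D. Catalano and J. Širáň, *Bi-rotary maps of negative prime characteristic*, Ann. Comb. 23 (2019), 27–50.
3. A. Breda d'Azevedo, R. Nedela and J. Širáň, *Classification of regular maps of negative prime Euler characteristic*, Trans. Amer. Math. Soc. 357 (2005), 4175–4190.
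4. E. Bujalance, J. J. Etayo, J. M. Gamboa and G. Gromadzki, *Automorphism Groups of Compact Bordered Klein Surfaces*, Lecture Notes in Math. 1439, Springer, 1990.
5. J. Chen, Z. Ding and C. H. Li, *On bi-rotary maps of negative prime power Euler characteristic*, arXiv:2509.12687.
6. M. Conder, N. Gill and J. Širáň, *Non-orientable regular maps with negative prime-power Euler characteristic*, arXiv:2507.03667.
7. N. Gill, *Orientable regular maps with Euler characteristic divisible by few primes*, arXiv:1203.0138.
8. D. Gorenstein and J. H. Walter, *The characterization of finite groups with dihedral Sylow 2-subgroups I–III*, J. Algebra 2 (1965).
9. B. Huppert, *Endliche Gruppen I*, Springer, 1967.
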